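\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Var}{Var}

\title{Dynamic Coulomb friction with normal compliance\\ for elastic bodies without viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a linearly elastic body in dynamic contact with a compliant foundation, under the local Coulomb law of friction. The existence theory for this problem has relied on a viscous term in the stress. We prove global existence without viscosity, in every dimension, on Lipschitz domains and for friction coefficients of any size. The compliance law is Lipschitz with derivative of bounded variation; in the plane we also allow power laws of exponent less than three. The slip rate is square integrable, the friction law holds pointwise, and the energy balance is exact. The same theorem covers slip-weakening friction and a rate-and-state law in three dimensions.
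\end{abstract}

\section{Introduction}

We study an elastic body $\Omega\subset\R^d$ that rubs against a foundation along a part $\Gamma$ of its boundary. Its displacement $u$ solves
\begin{align}
\rho\,\partial_t^2u-\operatorname{div}\sigma=\rho f,\quad \sigma=\mathbb C\,\varepsilon(u)
 &\qquad\text{in }\Omega\times(0,T),\label{eq1}\\
u=0\ \text{ on }\Gamma_D\times(0,T),\qquad \sigma\nu=g
 &\qquad\text{on }\Gamma_N\times(0,T),\label{eq2}\\
-\sigma_\nu=P,\qquad -\sigma_\tau\in F\Sign(q)+\beta(q)
 &\qquad\text{on }\Sigma:=\Gamma\times(0,T),\label{eq3}\\
u(0)=u_0,\qquad \partial_tu(0)=u_1&\qquad\text{in }\Omega.\label{eq4}
\end{align}
Here $\nu$ is the outer normal, and the subscripts $\nu,\tau$ denote the normal and tangential parts of $u$ and $\sigma\nu$. The \emph{slip rate} is $q=\partial_tu_\tau-v_*$, where $v_*$ is the velocity of the foundation. The graph $\Sign$ is the subdifferential of the Euclidean norm, and $\beta$ is monotone. The pressure $P$ and the \emph{friction bound} $F\ge0$ depend on the unknown. The basic example is the normal compliance model of Oden and Martins \cite{OM}:
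\begin{equation}\label{MO}
P=c_N(u_\nu-d_0)_+^{m_N},\qquad F=c_T(u_\nu-d_0)_+^{m_T},\qquad\beta=0,
\end{equation}
where $d_0$ is the initial gap. For $m_N=m_T$ this is Coulomb's law with coefficient $c_T/c_N$.

When $P$ and $F$ are prescribed, the problem was solved by Duvaut and Lions \cite[Ch.~III]{DL}. Martins and Oden \cite{MO} treated \eqref{MO} either without friction or with a Kelvin--Voigt viscosity added to the stress. Viscosity is also assumed in the later theory, for instance in \cite{Ku,EJK}, and in the analysis of rate-and-state friction \cite{Pi,HKY}. The reason is that the elastic energy only bounds $\partial_tu$ in $L^2(\Omega)$, which gives no trace on $\Gamma$. The closest inviscid result we know is that of Ionescu, Nguyen and Wolf \cite{INW}. They prescribe the normal stress, let $F$ depend on the slip, and prove existence in dimension two. As far as we know, existence has remained open for that problem in dimension three, and for the inviscid problem with \eqref{MO} in every dimension $d\ge2$.

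We prove global existence for \eqref{MO} with $m_N=m_T=1$ in every dimension, and with $1\le m_N,m_T<3$ in the plane. We also obtain it for slip-dependent friction in every dimension. No smallness is required. This should be compared with rigid contact, where steady sliding can be ill posed \cite{Re,Ad}.

Our starting point is the way Bonetti, Colli, Scarpa and Tomassetti \cite[Section~5.2]{BCST} handle a non-smooth rate term in a Cahn--Hilliard system. They subtract the equation at two instants and use a subgradient inequality to replace the monotone graph by an increment of a convex function. The graph is never differentiated, and no coercivity is asked of it. Time increments also appear in contact problems, in the viscoelastic theory of \cite{EJK}.

In our case the graph is multiplied by the unknown $F$, and convexity leaves the remainder
\[
\int_\Sigma\big(F(t)-F(t-h)\big)\big(|q(t)|-|q(t-h)|\big).
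\]
Instead of letting $h\to0$, we integrate against $h^{-1-2s}dh$. The remainder becomes a pairing of $F$ in $H^{s+1/2}$ with $|q|$ in $H^{s-1/2}$, with respect to time. A space--time trace inequality shows that $s$ time derivatives of the energy control exactly these two norms of $u|_\Gamma$ and $q$. The modulus is bounded on $H^{s-1/2}$ if $1/2<s<1$. By a theorem of Bourdaud and Meyer \cite{BM}, the positive part is bounded on $H^{s+1/2}$ if $s<1$. Hence a linear estimate closes for $1/2<s<1$.

\section{Dissipation and contact laws}\label{laws}

Multiplying \eqref{eq1} by $\partial_tu$ formally gives
\begin{multline*}
\frac d{dt}\int_\Omega\Big(\frac\rho2|\partial_tu|^2+\frac12\sigma:\varepsilon(u)\Big)
+\int_\Gamma P\,\partial_tu_\nu+\int_\Gamma\big(F|q|+\beta(q)\cdot q\big)\\
=\int_\Omega\rho f\cdot\partial_tu+\int_{\Gamma_N}g\cdot\partial_tu+\int_\Gamma\sigma_\tau\cdot v_*.
\end{multline*}
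If $P$ is a function of $u_\nu$, the second term is the rate of the energy stored in the interface. If $\beta(0)=0$, the third term is nonnegative. It is the only dissipation in the model, and under \eqref{MO} it vanishes where the body leaves the foundation.

We write $\phi\in BV^1$ if $\phi:\R\to\R$ is Lipschitz and $\phi'$ has bounded variation, and we set $|\phi|_*:=\|\phi'\|_\infty+\Var\phi'$. Every convex Lipschitz function belongs to $BV^1$. We have the following laws in mind. All ingredients may depend measurably on $x\in\Gamma$, with uniform bounds.
\begin{itemize}
\item[(L1)] \emph{Normal compliance.} $P=p(u_\nu)$ and $F=p_T(u_\nu)$, with $p,p_T\in BV^1$ and $p_T\ge0$. This includes \eqref{MO} with $m_N=m_T=1$.
\item[(L2)] \emph{Slip-dependent friction} \cite{Ida,INW}. $F=\sigma_0\,\mu(S)$, with $\sigma_0\ge0$ and $0\le\mu\in BV^1$. Here $S$ is either $|u_\tau|$ or the accumulated slip $\int_0^t|q|$. This includes linear slip weakening, $\mu(S)=\mu_s-(\mu_s-\mu_d)\min\{S/D_c,1\}$ for $S\ge0$.
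\item[(L3)] \emph{Both effects.} $P=p(u_\nu)$ and $F=\mu(S)\,p(u_\nu)$, with $\mu,p\in BV^1$ nonnegative and bounded.
\item[(L4)] \emph{Rate-and-state friction} of Dieterich type \cite{Di}, with the ageing law:
\begin{gather*}
F=\sigma_0\big(\mu_0+\mu_2\log(1+\theta/\theta_*)\big),\qquad
\beta(q)=\sigma_0\mu_1\log(1+|q|/q_*)\,q/|q|,\\
\partial_t\theta=1-|q|\theta/L,\qquad\theta(0)=\theta_0.
\end{gather*}
Here $\sigma_0,\mu_0,\mu_1,\mu_2,\theta_0$ are nonnegative and bounded, and $\theta_*,q_*,L$ are positive constants.
\end{itemize}
In (L2) and (L4) the contact may be bilateral, that is, $u_\nu=0$ replaces the first condition in \eqref{eq3}. Otherwise $P$ is as in (L1).

\section{Setting and main results}\label{results}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain whose boundary is split into measurable sets $\Gamma_D,\Gamma_N,\Gamma$, and let $T>0$. The density $\rho$ and the symmetric elasticity tensor $\mathbb C$ are measurable, bounded and uniformly positive. We put
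\[
H:=L^2(\Omega;\R^d),\qquad H_\Gamma:=L^2(\Gamma;\R^d),\qquad
V:=\{v\in H^1(\Omega;\R^d):v=0\text{ on }\Gamma_D\}.
\]
For bilateral contact we add $v_\nu=0$ on $\Gamma$ to the definition of $V$ and take $P=0$. We use
\[
(u,v):=\int_\Omega\rho\,u\cdot v,\qquad a(u,v):=\int_\Omega\mathbb C\varepsilon(u):\varepsilon(v),\qquad
\|v\|_V^2:=a(v,v)+\|v\|_H^2,
\]
and $(\cdot,\cdot)_\Gamma$ for the product in $L^2(\Gamma)$. By Korn's inequality, $\|\cdot\|_V$ is equivalent to the $H^1$ norm. The trace $\gamma:V\to H_\Gamma$ satisfies \cite[Thm.~1.5.1.10]{Gr}
\begin{equation}\label{trace}
\|\gamma v\|_{H_\Gamma}^2\le c\,\|v\|_H\|v\|_V .
\end{equation}
The field $v_*\in L^\infty(\Gamma;\R^d)$ is tangential. The Carath\'eodory function $\beta(x,\cdot)$ maps the tangent plane at $x$ into itself, is monotone, and has at most linear growth uniformly in $x$.

For $0<r<1/2$ and a bounded open interval $I$, we set
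\[
[y]_I^2:=\int_I\!\int_I\frac{|y(t)-y(t')|^2}{|t-t'|^{1+2r}}\,dt\,dt',\qquad
\|y\|_I^2:=[y]_I^2+|I|^{-2r}\int_I|y|^2 .
\]

\begin{dfn}\label{adm}
A map $\cF:\Gamma\times H^1(0,T;\R^d)\to C^0([0,T])$ is an \emph{admissible law} if:
\begin{itemize}
\item it is measurable in the first variable and continuous in the second;
\item it is causal, that is, $\cF(x,w)(t)$ depends on $w$ only through $w|_{[0,t]}$;
\item for each $r\in(0,1/2)$ there is $K\ge1$ such that, for a.e.\ $x$ and all $w\in H^{1+r}(0,T;\R^d)$, we have $\cF(x,w)\in H^1(0,T)$ and
\begin{equation}\label{tame}
\|\partial_t\cF(x,w)\|_I\le K\big(\|w'\|_I+\|1\|_I\big)\qquad\text{for every interval }I\subset(0,T).
\end{equation}
\end{itemize}
For $w\in H^1(0,T;H_\Gamma)$ we write $\cF[w](x,t):=\cF(x,w(x,\cdot))(t)$.
\end{dfn}

\begin{prop}\label{examples}
The laws for $P$ and $F$ in \textup{(L1)--(L4)} are admissible. In \textup{(L1)} one can take $K=c_r\big(1+\operatorname{ess\,sup}_x(|p|_*+|p_T|_*)\big)$.
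\end{prop}

From now on $\cP$ and $\cF$ are admissible laws with a common constant $K$, and $\cF\ge0$. By causality, the values $P_0,F_0$ of these laws at $t=0$ are determined by $\gamma u_0$. We assume
\begin{equation}\label{data}
u_0,u_1\in V,\quad P_0,F_0\in L^2(\Gamma),\quad f\in H^1(0,T;H),\quad g\in H^2(0,T;L^2(\Gamma_N;\R^d)),
\end{equation}
and we write $\langle\ell(t),v\rangle:=\int_{\Gamma_N}g(t)\cdot v$ and $q_0:=(\gamma u_1)_\tau-v_*$. We also require the equations to hold at the initial time. Precisely, there are $u_2\in H$ and a measurable tangential field $\eta_0\in\Sign(q_0)$ such that, with $\cT_0:=P_0\nu+F_0\eta_0+\beta(q_0)$,
\begin{equation}\label{comp}
(u_2,v)+a(u_0,v)+(\cT_0,\gamma v)_\Gamma=(f(0),v)+\langle\ell(0),v\rangle\qquad\forall\,v\in V.
\end{equation}
Under \eqref{MO}, for example, this holds for every $u_1\in V$ if $u_0=0$, $g(0)=0$ and $d_0\ge0$. Finally, we set
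\[
D:=1+\|u_0\|_V+\|u_1\|_V+\|u_2\|_H+\|f\|_{H^1(0,T;H)}+\|\ell\|_{H^2(0,T;V^*)}.
\]

\begin{thm}\label{thm1}
Under the above assumptions there exist $u$ and a tangential field $\xi\in L^2(\Sigma;\R^d)$ such that, for every $s\in(1/2,1)$,
\begin{equation}\label{reg}
u\in H^s(0,T;V)\cap H^{1+s}(0,T;H),\qquad w:=\gamma u\in H^{1/2+s}(0,T;H_\Gamma).
\end{equation}
With $q:=\partial_tw_\tau-v_*$, $P:=\cP[w]$, $F:=\cF[w]$ and $\cT:=P\nu+\xi+\beta(q)$, they satisfy \eqref{eq4} and
\begin{gather}
\frac d{dt}(u',v)+a(u,v)+(\cT,\gamma v)_\Gamma=(f,v)+\langle\ell,v\rangle
\quad\text{a.e.\ in }(0,T),\quad\forall\,v\in V,\label{weak}\\
|\xi|\le F,\qquad\xi\cdot q=F|q|\qquad\text{a.e.\ on }\Sigma.\label{law}
\end{gather}
Moreover, $u\in C^0([0,T];V)\cap C^1([0,T];H)$, and for every $t\in[0,T]$
\begin{equation}\label{energy}
\Big[\tfrac12\|u'\|_H^2+\tfrac12a(u,u)-\langle\ell,u\rangle\Big]_0^t+\int_0^t(\cT,w')_\Gamma
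=\int_0^t\big((f,u')-\langle\ell',u\rangle\big).
\end{equation}
If $K$ corresponds to $r=s-1/2$, then
\begin{equation}\label{bound}
\|u\|_{H^s(0,T;V)}+\|u'\|_{H^s(0,T;H)}+\|w'\|_{H^r(0,T;H_\Gamma)}\le c\,D\,e^{cK},
\end{equation}
where $c$ depends only on $\Omega,\rho,\mathbb C,T$ and $s$.
\end{thm}

Since the exponent in \eqref{bound} is linear in $K$, we can reach superlinear laws in the plane.

\begin{thm}\label{thm2}
Let $d=2$, $v_*=0$, and let the contact not be bilateral. Suppose that $\Gamma_D$ is closed and has positive length, and that $\Omega\cup(\partial\Omega\setminus\Gamma_D)$ is regular in the sense of Gr\"oger; for instance, $\Gamma_D$ may be a finite union of closed arcs. Consider \eqref{MO} with
\[
c_N,c_T,d_0\in L^\infty(\Gamma),\qquad c_N,c_T\ge0,\qquad 1\le m_N,m_T<3,
\]
and assume \eqref{data}--\eqref{comp}. Then there is a pair $(u,\xi)$ satisfying \eqref{eq4} and \eqref{reg}--\eqref{energy}, and $u$ is bounded.
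\end{thm}

\begin{rmk}
The proof of Theorem~\ref{thm1} uses the geometry only through \eqref{trace} and the compactness of $V\subset H$. It therefore applies to a fault between two Lipschitz bodies, with $\gamma v$ equal to the jump of $v$.
\end{rmk}

\begin{rmk}
We do not prove uniqueness, which viscosity provides in \cite{MO}. We do not treat the Signorini condition, or superlinear compliance when $d\ge3$. The law (L4) is additive in rate and state, and it differs from the regularizations considered in \cite{Pi}.
\end{rmk}

Until Section~\ref{plane}, the letter $c$ denotes constants depending only on $\Omega,\rho,\mathbb C,T$ and $s$. The proofs are arranged as follows.
\begin{itemize}
\item In Section~\ref{approx} we prove Proposition~\ref{examples}, introduce weighted fractional norms, and solve a Galerkin scheme with delayed contact laws.
\item In Section~\ref{est} we estimate first the initial layer and then the time increments.
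\item In Section~\ref{limit} these bounds give strong convergence of the slip rates, and Theorem~\ref{thm1} follows.
\item In Section~\ref{plane} we deduce Theorem~\ref{thm2} by truncation.
\end{itemize}

\section{The approximated problem}\label{approx}

We fix $s\in(1/2,1)$ and put $r:=s-1/2$. Since $r<1/2$, Hardy's inequality $\int_\R|y|^2|t|^{-2r}\le c\|y\|^2_{H^r(\R)}$ holds. Extension and scaling then give
\begin{equation}\label{hardy}
\int_I\frac{|y(t)|^2}{|t-b|^{2r}}\,dt\le c\,\|y\|_I^2\qquad\text{for every interval $I$ and every }b\in\overline I .
\end{equation}
Part (i) of the next lemma is a form of the result of \cite{BM}. We include the proof because we need constants that do not depend on $I$.

\begin{lem}\label{calc}
The following estimates hold whenever their right-hand sides are finite.
\begin{itemize}
\item[(i)] $\|(\phi(y))'\|_I\le c\,|\phi|_*\|y'\|_I$ for $\phi\in BV^1$ and scalar $y$.
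\item[(ii)] $\|\,|y|'\,\|_I\le c\,\|y'\|_I$ for $\R^d$-valued $y$.
\item[(iii)] $\|(y_1y_2)'\|_I\le c\big(\|y_2\|_\infty\|y_1'\|_I+\|y_1\|_\infty\|y_2'\|_I\big)$.
\item[(iv)] $\|\vartheta y\|_I\le c\,(\|\vartheta\|_\infty+\Var\vartheta)\|y\|_I$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Almost everywhere, $(\phi(y))'=\phi'(-\infty)y'+\int1_{\{y>\alpha\}}y'\,d\phi'(\alpha)$. By Minkowski's inequality it suffices to estimate $[1_Ey']_I$, where $E=\{y>\alpha\}$. If $E_i$ are the components of this open set, then
\[
[1_Ey']_I^2\le[y']_I^2+c\sum_i\sum_{b\in\partial E_i\cap I}\int_{E_i}\frac{|y'(t)|^2}{|t-b|^{2r}}\,dt .
\]
Suppose both endpoints of $E_i$ lie in $I$. Then $y=\alpha$ at both, so $y'$ has mean zero on $E_i$. This implies $|E_i|^{-2r}\int_{E_i}|y'|^2\le[y']_{E_i}^2$. By \eqref{hardy} on $E_i$, the corresponding term is at most $c[y']^2_{E_i}$, and these terms add up to at most $c[y']_I^2$. At most two components remain, and for them we apply \eqref{hardy} on $I$.

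(ii) Use (i) and the formula $|y|=c_d\int_{S^{d-1}}|y\cdot e|\,de$.

(iii) Normalize so that $\|y_1\|_\infty=\|y_2\|_\infty=1$. Write $4y_1y_2=\phi(y_1+y_2)-\phi(y_1-y_2)$, where $\phi\in BV^1$ is the square function on $[-2,2]$, and use (i).

(iv) By \eqref{hardy}, $\|1_{\{t>b\}}y\|_I\le c\|y\|_I$ for every $b$. Integrate this against $|d\vartheta|(b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples}]
Measurability, continuity and causality are clear from the formulas. For (L4), they follow by solving the linear equation for $\theta$. We check \eqref{tame}. First,
\[
\|\,|q|\,\|_I\le\|w'\|_I+\|v_*\|_\infty\|1\|_I .
\]
Hence \eqref{tame} holds for $w_\nu$, for $\int_0^t|q|$ and, by (ii), for $|w_\tau|$. Parts (i) and (iii) now give (L1)--(L3). In (L4) we have $0\le\theta\le\theta_0+T$ and $\partial_t\theta\le1$, whence $\Var\theta\le\theta_0+2T$. By (iv), applied to $|q|\theta$, the state $\theta$ satisfies \eqref{tame}. By (i), so does $F$.
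\end{proof}

Let $\lambda\ge\max\{4,1/T\}$. For a function $y$ with values in a Hilbert space and vanishing on $(-\infty,0)$, we define
\[
\delta_hy(t):=y(t)-y(t-h),\qquad
\tn y_\alpha^2:=\int_0^\infty\!\!\int_0^\infty e^{-2\lambda t}\|\delta_hy(t)\|^2\,\frac{dt\,dh}{h^{1+2\alpha}},\qquad0<\alpha<1 .
\]
Let $\hat y(\zeta)$, $\zeta=\lambda+i\omega$, be the Laplace transform. Plancherel's theorem gives
\begin{equation}\label{planch}
\tn y_\alpha^2=\frac1{2\pi}\int_\R m_\alpha(\zeta)\|\hat y(\zeta)\|^2d\omega,\qquad
m_\alpha(\zeta):=\int_0^\infty\frac{|1-e^{-h\zeta}|^2}{h^{1+2\alpha}}\,dh .
\end{equation}
The function $m_\alpha$ is homogeneous of degree $2\alpha$. It is also continuous and positive on the arc $\{|\zeta|=1,\ \operatorname{Re}\zeta\ge0\}$. Thus $m_\alpha(\zeta)$ is comparable to $|\zeta|^{2\alpha}$, uniformly in $\lambda$.

\begin{lem}\label{norms}
Let $z,y_1,y_2$ vanish on $(-\infty,0)$, with $z$ and $y_1$ locally absolutely continuous on $\R$. With constants independent of $\lambda$, the following hold.
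\begin{itemize}
\item[(a)] If $Z=(z,z')$ is regarded as a function with values in $V\times H$, then $\tn{\gamma z'}_r\le c\,\tn Z_s$.
\item[(b)] $\displaystyle\Big|\int_0^\infty\!\!\int_0^\infty e^{-2\lambda t}(\delta_hy_1,\delta_hy_2)_\Gamma\frac{dt\,dh}{h^{1+2s}}\Big|\le c\,\tn{y_1'}_r\tn{y_2}_r$.
\item[(c)] $\displaystyle\int_0^\infty e^{-2\lambda t}t^{-2s}\|y_1\|\,\|y_2\|\,dt\le c\,\tn{y_1'}_r\tn{y_2}_r$.
\item[(d)] For an admissible law, $\tn{1_{(0,T)}\partial_t\cF[w]}_r\le cK\big(\tn{1_{(0,\infty)}w'}_r+1\big)$.
\end{itemize}
\end{lem}

\begin{proof}
Recall that $2s=2r+1$. By \eqref{trace},
\[
|\zeta|^{2r}\|\zeta\gamma\hat z\|_{H_\Gamma}^2\le c\,|\zeta|^{2s}\|\zeta\hat z\|_H\|\hat z\|_V,
\]
and (a) follows from \eqref{planch}. The left-hand side of (b) is at most
\[
c\int_\R|\zeta|^{2s}\|\hat y_1\|\,\|\hat y_2\|\,d\omega=c\int_\R|\zeta|^r\|\zeta\hat y_1\|\,|\zeta|^r\|\hat y_2\|\,d\omega,
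\]
which gives (b).

Keeping only $h>t$ in the definition of $\tn y_r$, we get $\|t^{-r}e^{-\lambda t}y\|_{L^2}\le\tn y_r$. Moreover,
\[
t^{-1-r}e^{-\lambda t}\|y_1(t)\|\le\frac1t\int_0^t\tau^{-r}e^{-\lambda\tau}\|y_1'(\tau)\|\,d\tau .
\]
The classical Hardy inequality and the Cauchy--Schwarz inequality now yield (c).

For (d), divide $(0,T)$ into intervals $I_i$ of equal length in $[1/(2\lambda),1/\lambda]$, with left endpoints $t_i$. We claim that, for $y$ vanishing on $(-\infty,0)$,
\begin{equation}\label{loc}
\tn{1_{(0,T)}y}_r^2\le c\sum_ie^{-2\lambda t_i}\|y\|_{I_i}^2\le c\,\tn y_r^2 .
\end{equation}
In the first quantity, the pairs $(t,t-h)$ lying in a common $I_i$ contribute at most $e^{-2\lambda t_i}[y]_{I_i}^2$. For the other pairs we bound the difference by the sum of the moduli and use $e^{-2\lambda t}\le e^{-2\lambda(t-h)}$. Their contribution is at most
\[
c\sum_ie^{-2\lambda t_i}\int_{I_i}|y|^2\operatorname{dist}(t,\partial I_i)^{-2r}dt,
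\]
which is controlled by \eqref{hardy}. The second inequality in \eqref{loc} is immediate for the seminorms. For the $L^2$ terms it follows from \eqref{planch} and $|\zeta|\ge\lambda$.

Finally, $\sum_ie^{-2\lambda t_i}\|1\|_{I_i}^2\le c\lambda^{2r-1}\le c$. We combine \eqref{loc} with \eqref{tame} at each $x$ and integrate over $\Gamma$.
\end{proof}

We now build the approximation. Let $V_n\subset V$ be increasing finite-dimensional spaces with dense union, and let $\eps=1/n$. Let $j_\eps$ be the Moreau--Yosida regularization of the Euclidean norm. It is convex and $1$-Lipschitz, and
\begin{equation}\label{yos}
\nabla j_\eps(y)=\frac y{\max\{|y|,\eps\}},\qquad\nabla j_\eps(q_0+\eps\eta_0)=\eta_0 .
\end{equation}
We extend $f$ and $\ell'$ as constants for $t>T$. We look for
\[
u_n=u_0+tu_1+z_n,\qquad z_n\in C^2([0,\infty);V_n),\qquad z_n(0)=z_n'(0)=0,
\]
such that
\begin{equation}\label{gal}
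(u_n'',v)+a(u_n,v)+(\cT_n,\gamma v)_\Gamma=(f,v)+\langle\ell,v\rangle\qquad\forall\,v\in V_n .
\end{equation}
Here $w_n:=\gamma u_n$, $q_n:=q_0+(\gamma z_n')_\tau$, and
\begin{gather*}
\cT_n:=P_n\nu+\xi_n+\beta(q_n),\qquad\xi_n:=F_n\nabla j_\eps(q_n+\eps\eta_0),\\
P_n(t):=\cP[w_n](t_\eps),\qquad F_n(t):=\cF[w_n](t_\eps),\qquad t_\eps:=\min\{(t-\eps)_+,T\}.
\end{gather*}
By \eqref{yos}, $\cT_n(0)=\cT_0$. The scheme does not depend on $s$ or $\lambda$.

\begin{lem}
Problem \eqref{gal} has a solution, and $z_n,z_n',z_n''$ grow at most polynomially in time.
\end{lem}

\begin{proof}
Suppose that $z_n$ is known on $[0,i\eps]$. By causality, $P_n$ and $F_n$ are known on $[0,(i+1)\eps]$. By \eqref{data} and \eqref{tame}, they are continuous with values in $L^2(\Gamma)$. On the next interval, \eqref{gal} is thus an ordinary differential system with a continuous right-hand side of linear growth, and Peano's theorem applies.

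For $t>T+\eps$ the functions $P_n,F_n$ are constant in time. Testing by $z_n'$ and using the monotonicity of $\beta$ gives
\[
\frac d{dt}\big(\|z_n'\|_H^2+a(z_n,z_n)\big)\le C_n(1+t)\|z_n'\|_H .
\]
This bounds the growth of $z_n'$ and $z_n$, and the equation bounds that of $z_n''$.
\end{proof}

\section{Uniform estimates}\label{est}

We drop the index $n$. For $t\ge0$ we set
\begin{gather*}
e:=u_2+f-f(0),\qquad k:=\ell-\ell(0)-t\,a(u_1,\cdot),\\
\tilde P:=P-P_0,\qquad\tilde F:=F-F_0,\qquad J:=j_\eps(q+\eps\eta_0)-j_\eps(q_0+\eps\eta_0).
\end{gather*}
We extend these functions and $z$ by zero for $t<0$. Accordingly, $q=q_0$, $F=F_0$, $P=P_0$ and $\cT=\cT_0$ there. Subtracting \eqref{comp} from \eqref{gal}, we find, for all $t\ne0$,
\begin{equation}\label{zeq}
(z'',v)+a(z,v)+(\cT-\cT_0,\gamma v)_\Gamma=(e,v)+\langle k,v\rangle\qquad\forall\,v\in V_n .
\end{equation}
The data satisfy $k(0)=0$ and
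\begin{equation}\label{ek}
\sup_{t>0}\big(\|e\|_H+\|k'\|_{V^*}\big)+\|e'\|_{L^2(0,\infty;H)}+\|k''\|_{L^2(0,\infty;V^*)}\le cD .
\end{equation}
With $Z=(z,z')$ and $\|Z\|^2=\|z\|_V^2+\|z'\|_H^2$, we introduce
\[
N:=\tn Z_s,\qquad N_0^2:=\int_0^\infty e^{-2\lambda t}\frac{\|Z\|^2}{t^{1+2s}}\,dt,\qquad
\Lambda:=\big(\tn{\tilde P'}_r+\tn{\tilde F'}_r\big)\tn{\gamma z'}_r .
\]
The quantities $N$ and $N_0$ are finite. Indeed, $s<1$, $Z(0)=0$, and $Z$ is locally Lipschitz with a derivative of polynomial growth. By Lemma~\ref{norms}, $\Lambda$ is finite too.

\subsection{The inequality for time increments}

For $F_1,F_2\ge0$, two subgradient inequalities give
\begin{equation}\label{convex}
\big(F_1\nabla j_\eps(y_1)-F_2\nabla j_\eps(y_2)\big)\cdot(y_1-y_2)\ge(F_1-F_2)\big(j_\eps(y_1)-j_\eps(y_2)\big).
\end{equation}
Let $h\in(0,\infty]$, with the convention $\delta_\infty y=y$. We subtract \eqref{zeq} at $t-h$ from \eqref{zeq} at $t$ and test by $\delta_hz'$. The term containing $\beta$ is nonnegative, and we apply \eqref{convex} to the friction term. Setting
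\[
\cE_h:=\tfrac12\|\delta_hZ\|^2-\langle\delta_hk,\delta_hz\rangle,\qquad
b_h:=\|\delta_he\|_H+\|\delta_hk'\|_{V^*},
\]
we obtain, almost everywhere,
\begin{equation}\label{inc}
\cE_h'\le\tfrac12\|\delta_hZ\|^2+b_h\|\delta_hZ\|
-\big(\delta_h\tilde P,\delta_h(\gamma z')_\nu\big)_\Gamma-\big(\delta_h\tilde F,\delta_hJ\big)_\Gamma .
\end{equation}
By Young's inequality and \eqref{ek},
\begin{equation}\label{low}
\cE_h(t)\ge\tfrac14\|\delta_hZ(t)\|^2-cD^2\min\{h,t\}^2\qquad\text{for }t\ge0 .
\end{equation}
Since $j_\eps$ is $1$-Lipschitz, we have $|\delta_hJ|\le|\delta_h\gamma z'|$ pointwise. Therefore
\begin{equation}\label{J}
\tn J_r\le\tn{\gamma z'}_r .
\end{equation}

\subsection{The first estimate}

We take $h=\infty$ in \eqref{inc} and multiply by $\varpi(t):=t^{-2s}e^{-2\lambda t}$. As $\cE_\infty(t)=O(t^2)$ near $0$, integration by parts produces no boundary term:
\[
\int_0^\infty\Big(\frac{2s}t+2\lambda\Big)\varpi\,\cE_\infty=\int_0^\infty\varpi\,\cE_\infty' .
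\]
We shall use
\begin{equation}\label{om}
\int_0^\infty\Big(\frac{2s}t+2\lambda\Big)\varpi\,t^2\le c,\qquad
\int_0^\infty\varpi\|Z\|\le N_0\Big(\int_0^\infty t^{1-2s}e^{-2\lambda t}\Big)^{1/2}\le cN_0 .
\end{equation}
By Lemma~\ref{norms}(c) and \eqref{J}, the two integrals over $\Gamma$ contribute at most $c\Lambda$. Hence \eqref{ek} and \eqref{low} give
\[
\frac s2N_0^2+\frac{\lambda-1}2\int_0^\infty\varpi\|Z\|^2\le cD^2+cDN_0+c\Lambda .
\]
We conclude that
\begin{equation}\label{first}
N_0^2\le c\,(D^2+\Lambda).
\end{equation}

\subsection{The second estimate}

For finite $h$ we multiply \eqref{inc} by $e^{-2\lambda t}h^{-1-2s}$ and integrate in $t$ and $h$. Since $\cE_h(0)=0$, we have $\int_0^\infty e^{-2\lambda t}\cE_h'=2\lambda\int_0^\infty e^{-2\lambda t}\cE_h$. Moreover,
\[
\lambda\int_0^\infty\!\!\int_0^\infty e^{-2\lambda t}\min\{h,t\}^2\frac{dt\,dh}{h^{1+2s}}=c\,\lambda^{2s-2}\le c .
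\]
By Lemma~\ref{norms}(b) and \eqref{J}, the integrals over $\Gamma$ again contribute at most $c\Lambda$. In view of \eqref{low},
\[
\frac{\lambda-1}2N^2\le cD^2+c\Lambda+\int_0^\infty\!\!\int_0^\infty e^{-2\lambda t}\,b_h\|\delta_hZ\|\,\frac{dt\,dh}{h^{1+2s}} .
\]
We split the last integral into two parts. For $t<h$ we have $\delta_hZ=Z$ and $b_h\le cD$. Integrating first in $h$ and using \eqref{om}, we bound this part by $cDN_0$. For $t>h$, \eqref{ek} gives
\[
\int_h^\infty e^{-2\lambda t}b_h^2\,dt\le cD^2\min\{h^2,1\},
\]
so this part is at most $cDN$. With \eqref{first} and Young's inequality, we arrive at
\begin{equation}\label{second}
(\lambda-2)N^2\le c\,(D^2+\Lambda).
\end{equation}

\subsection{The estimate of the contact terms}

The function $\tilde F'$ is $1_{(0,T)}\partial_t\cF[w]$ delayed by $\eps$, and a delay does not increase $\tn\cdot_r$. The same holds for $\tilde P'$. Furthermore,
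\[
1_{(0,\infty)}w'=1_{(0,\infty)}\gamma u_1+\gamma z',\qquad
\tn{1_{(0,\infty)}}_r^2=\frac1{2r}\int_0^\infty t^{-2r}e^{-2\lambda t}dt\le c .
\]
Lemma~\ref{norms}(a) and (d) therefore yield $\Lambda\le cK(N+D)N$. Inserting this in \eqref{second}, we get
\[
(\lambda-2)N^2\le c_1K(N^2+D^2),
\]
where $c_1$ does not depend on $n$, $\lambda$ or $K$. We choose $\lambda:=2c_1K+4+1/T$ and obtain $N\le D$. Removing the weight on $(0,T)$ and using Lemma~\ref{norms}(a) once more, we find
\begin{equation}\label{unif}
\|z_n\|_{H^s(0,T;V)}+\|z_n'\|_{H^s(0,T;H)}+\|\gamma z_n'\|_{H^r(0,T;H_\Gamma)}\le cDe^{cK}.
\end{equation}
By \eqref{data} and \eqref{tame}, the functions $P_n$, $F_n$ and $\xi_n$ are then bounded in $L^2(\Sigma)$.

\section{The passage to the limit}\label{limit}

By \eqref{unif}, a subsequence of $u_n$ converges weakly to some $u$ in the spaces in \eqref{reg}. As \eqref{unif} holds for every $s\in(1/2,1)$, the limit satisfies \eqref{reg} and \eqref{bound} for all such $s$. Since $s>1/2$, we have $u\in C^0([0,T];V)\cap C^1([0,T];H)$, and \eqref{eq4} is preserved in the limit.

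The Aubin--Lions lemma gives $u_n\to u$ in $L^2(0,T;H)$. By \eqref{trace}, $w_n\to w$ in $L^2(0,T;H_\Gamma)$. Interpolating with the bound in $H^{1+r}(0,T;H_\Gamma)$, we deduce
\[
w_n\to w\quad\text{strongly in }H^1(0,T;H_\Gamma).
\]
In particular, $q_n\to q$ and $\beta(q_n)\to\beta(q)$ strongly in $L^2(\Sigma)$.

Along a further subsequence, $w_n(x,\cdot)\to w(x,\cdot)$ in $H^1(0,T)$ for a.e.\ $x\in\Gamma$. The laws are continuous with values in $C^0([0,T])$, and $t_\eps\to t$. Thus $P_n\to\cP[w]$ and $F_n\to\cF[w]$ a.e.\ on $\Sigma$, and hence weakly in $L^2(\Sigma)$. We may also assume that $\xi_n$ converges weakly in $L^2(\Sigma)$ to a tangential field $\xi$. We integrate \eqref{gal} in time and let $n\to\infty$, first for $v\in\bigcup_mV_m$ and then for $v\in V$ by density. This proves \eqref{weak}.

It remains to identify $\xi$. From \eqref{yos} and $|\eta_0|\le1$ we have
\[
|\xi_n|\le F_n,\qquad\xi_n\cdot q_n\ge F_n\big(|q_n|-3\eps\big).
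\]
The first inequality is preserved by weak limits, so $|\xi|\le F$. In the second, each product has a strongly convergent factor, so $\int_\Sigma\xi\cdot q\ge\int_\Sigma F|q|$. Together these imply \eqref{law}.

Finally, we mollify \eqref{weak} in time, test by the derivative of the mollified displacement, and integrate over $[t_1,t_2]\subset(0,T)$. All terms converge as the mollification is removed, because $u\in C^0([0,T];V)\cap C^1([0,T];H)$ and $\cT,w'\in L^2(\Sigma)$. By continuity we may then take $t_1=0$ and any $t_2\le T$. This gives \eqref{energy} and completes the proof of Theorem~\ref{thm1}. \qed

\section{Power laws in the plane}\label{plane}

We prove Theorem~\ref{thm2} by a logarithmic argument in the manner of Brezis and Gallouet \cite{BG}. Two known facts are needed.

The first is \cite[Thm.~1.1]{HMW}. Under our assumptions on $\Gamma_D$, there is $\kappa\in(2,4]$ with the following property. If $y\in V$ and $a(y,\cdot)$ is bounded on $V$ in the $W^{1,\kappa'}$ norm, then $y\in W^{1,\kappa}(\Omega)$, with a corresponding estimate. For $d=2$ and $\kappa\le4$, this applies to volume loads in $L^2(\Omega)$ and to surface loads in $L^2(\partial\Omega)$.

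The second is the Brezis--Wainger inequality \cite{BW}, in the form
\begin{equation}\label{BW}
\|y\|_{C^0(\overline\Omega)}\le C\Big(\sqrt{\log(1/\delta)}\,\|y\|_{H^1}+\delta\|y\|_{W^{1,\kappa}}\Big),\qquad0<\delta\le\tfrac12 .
\end{equation}

Let $m:=\max\{m_N,m_T\}$ and $M\ge1$. In \eqref{MO} we replace $(u_\nu-d_0)_+$ by $\min\{(u_\nu-d_0)_+,M\}$. Below, $C$ may depend on the data but not on $M$. By \eqref{comp} and the first fact, $u_0\in W^{1,\kappa}(\Omega)\subset C^0(\overline\Omega)$. Hence, for large $M$, the truncation changes neither \eqref{comp} nor $D$.

The truncated laws are of type (L1), with $K\le CM^{m-1}$. Theorem~\ref{thm1} provides a solution $(u,\xi)$. Its bound \eqref{bound} with $s=3/4$ gives
\begin{equation}\label{R}
\|u\|_{C^{1/4}([0,T];V)}\le R:=\exp(CM^{m-1}),
\end{equation}
and we may assume $R\ge2$.

In \eqref{energy}, the friction term is nonnegative because $v_*=0$. The pressure term is the increment of a nonnegative potential whose initial value does not depend on $M$. Gronwall's lemma therefore bounds $\|u'\|_H+\|u\|_V$ by $C$. In the plane, $\gamma$ maps $V$ into $L^6(\Gamma)$. Since $m<3$, it follows that $\|\cT\|_{L^\infty(0,T;H_\Gamma)}\le C$.

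Fix $t\in[0,T]$. For $h\le T/2$, let $u^h$ be the mean of $u$ over $(t,t+h)$ if $t\le T/2$, and over $(t-h,t)$ otherwise. Averaging \eqref{weak} shows that $u^h$ solves a static problem with loads of size $C/h$ in $L^2$. Together with \eqref{R}, this gives
\[
\|u^h\|_V\le C,\qquad\|u^h\|_{W^{1,\kappa}}\le C/h,\qquad\|u^h-u(t)\|_V\le Rh^{1/4}.
\]
Set $h_0:=\min\{T/2,R^{-4}\}$ and $h_i:=2^{-i}h_0$. We apply \eqref{BW} with $\delta=h_i^2$ and obtain
\[
\|u^{h_0}\|_\infty\le C\sqrt{\log(1/h_0)},\qquad
\|u^{h_i}-u^{h_{i+1}}\|_\infty\le C\big(2^{-i/4}\sqrt{\log(1/h_i)}+h_i\big).
\]
Summing over $i$, we see that $u(t)\in C^0(\overline\Omega)$ and
\[
\|u(t)\|_{C^0(\overline\Omega)}\le C\sqrt{\log(1/h_0)}\le CM^{(m-1)/2}.
\]
Since $m<3$, we can fix $M$ so large that $CM^{(m-1)/2}+\|d_0\|_\infty<M$. The truncation is then inactive, and $(u,\xi)$ solves the problem with the laws \eqref{MO}. \qed

\end{document}
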